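\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\A}{\mathbb A}\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}\newcommand{\cA}{\mathcal A}\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}\newcommand{\cI}{\mathcal I}
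\newcommand{\cU}{\mathcal U}\newcommand{\cW}{\mathcal W}\newcommand{\cO}{\mathcal O}
\newcommand{\sX}{\mathscr X}\newcommand{\sY}{\mathscr Y}
\newcommand{\sD}{\mathscr D}\newcommand{\sZ}{\mathscr Z}
\newcommand{\fm}{\mathfrak m}\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\TV}{TV}\DeclareMathOperator{\Tor}{Tor}

\title[Toric degenerations of polarized minimal models]{Toric degenerations of polarized minimal models of cluster varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every polarized projective minimal model of every skew-symmetrizable $\cX$-cluster variety degenerates, for every seed, to a normal projective toric variety. The degeneration is a flat projective family over affine space which compactifies the $\cX$-variety with principal coefficients up to codimension two. No form of the Fock--Goncharov conjecture is assumed. All fibers are log canonical Calabi--Yau pairs with rational singularities, the strata degenerate to reduced unions of toric strata, and the polytopes of different seeds are related by tropical mutation. We also degenerate every finitely generated big section ring of a partial minimal model, such as the special completion. For $\cA$-varieties we obtain toric degenerations in full rank and for generic coefficients, and we show that they need not exist otherwise.
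\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $\cX$ be an $\cX$-cluster variety of dimension $n$. In \cite{BFMN}, Bossinger, Fr\'ias-Medina, Magee and N\'ajera Ch\'avez attach to each seed $s$ a family $\sX_s\to\A^n$, the $\cX$-variety with principal coefficients. They extend it to a flat degeneration $\widehat\sX_s$ of the special completion $\widehat\cX$ of \cite{FG} to the toric variety of the $\mathbf g$-fan, and they show that strata degenerate to toric strata \cite[Theorems 1.2--1.4]{BFMN}.

Their theorem holds for every exchange matrix. However, $\widehat\cX$ is almost never separated \cite[\S4.2]{BFMN}, and flatness of $\widehat\sX_s$ is a property of its affine charts which gives no control over sections of line bundles. Most uses of toric degenerations require a projective family which preserves a given polarization.

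We show that such a family always exists. The same family $\sX_s$ extends to a projective toric degeneration of \emph{any} projective log Calabi--Yau compactification of $\cX$, with \emph{any} polarization. As in \cite{BFMN}, there is no hypothesis on the exchange matrix or on the seed.

\subsection{Earlier projective degenerations}
Gross, Hacking, Keel and Kontsevich degenerate compactifications of $\cA$-varieties defined by positive polytopes, assuming that there are enough global monomials \cite[\S8]{GHKK}. Grassmannians and Schubert varieties are treated in \cite{RW,FO}. Bossinger, Cheung, Magee and N\'ajera Ch\'avez start from a given compactification and study its Newton--Okounkov bodies \cite{BCMN}. They assume the full Fock--Goncharov conjecture, together with a compatibility between theta functions and the boundary. Cheung, Magee, Mandel and Muller prove this compatibility whenever the theta functions form a basis of the functions on the interior \cite{CMMM}.

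The general results in this list depend on a supply of global functions. Such a supply is often missing: there are $\cX$-varieties with very few regular functions, for which the Fock--Goncharov conjecture fails \cite[\S7]{GHK}. Our results include these varieties, and the proofs use neither theta functions nor scattering diagrams.

\subsection{The geometric setting}
A cluster variety carries a volume form $\Omega$, which restricts to the invariant form on each cluster torus. We use the notion of minimal model of \cite{GHKK,BCMN}. Since $\cX$ need not be separated, we read it up to codimension two.

\begin{definition}\label{def:model}
A \emph{partial minimal model} of a cluster variety $V$ is a normal integral scheme $Y$, locally of finite type and birational to $V$, whose prime divisors are those of $V$ together with some poles of $\Omega$, each occurring once. The sum of these poles is the \emph{boundary} $D$. If $Y$ is projective we call it a \emph{minimal model}. A \emph{polarization} is an ample $\Q$-Cartier Weil divisor.
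\end{definition}

The special completion is a partial minimal model. Minimal models of $\cX$ always exist, and they can be chosen to contain any finite set of boundary divisors of $\widehat\cX$ (Proposition~\ref{prop:exist}). Let $N$ be the character lattice of the torus $T_s$ of the seed $s$, and let $X_1,\dots,X_n$ be its cluster coordinates. Up to linear equivalence, a divisor has no component in $T_s$, and we always choose such a representative.

\begin{theorem}[\S\ref{sec:proj}]\label{thm:main}
Let $\cX$ be a skew-symmetrizable $\cX$-cluster variety, with or without frozen directions. Let $(Y,D)$ be a minimal model of $\cX$, let $L$ be a polarization and let $s$ be a seed. There are a flat projective family $(\sY_s,\sD_s)\to\A^n$ and a rational polytope $P_s\subset N_\R$ with the following properties.
\begin{enumerate}
\item The complement $\sY_s\setminus\sD_s$ is isomorphic to $\sX_s$ in codimension one. Over $(\C^*)^n$ the polarized family is trivial, with fiber $(Y,D,L)$.
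\item The central fiber is the normal polarized toric variety $\TV(P_s)$ with its toric boundary.
\item Every fiber $Y_\bt$ is normal with rational singularities, the pair $(Y_\bt,D_\bt)$ is log canonical, and $K_{Y_\bt}+D_\bt\sim0$.
\item For every $l\ge0$ the space $H^0(Y,lL)$ has a basis
\[
z^mF_{m,l}(X_1,\dots,X_n),\qquad m\in lP_s\cap N,
\]
where each $F_{m,l}$ is a polynomial with constant term $1$.
\end{enumerate}
\end{theorem}

By (4), $P_s$ is a Newton--Okounkov body of $L$ whose value semigroup is finitely generated and saturated. The exponent $m$ plays the role of the $\mathbf c$-vector in \cite{BFMN}.

\begin{theorem}[Theorems~\ref{thm:mutation} and~\ref{thm:strata}]
The polytopes of adjacent seeds are related by tropical mutation. Every log canonical center of $(Y,D)$ degenerates flatly in $\sY_s$ to a reduced union of toric strata of $\TV(P_s)$.
\end{theorem}

We deduce Theorem~\ref{thm:main} from a statement which needs neither projectivity nor separatedness. In particular it applies to $\widehat\cX$ itself.

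\begin{theorem}[Theorem~\ref{thm:rings}]\label{thm:intro-rings}
Let $R$ be the section ring of a big system of Weil divisors on a partial minimal model of $\cX$. Its extension $\cR_s$ with principal coefficients is finitely generated if and only if $R$ is. In that case $\cR_s$ is a flat degeneration of $R$ to the coordinate ring of a normal affine toric variety.
\end{theorem}

On the $\cA$-side a hypothesis is necessary.

\begin{theorem}[Theorem~\ref{thm:A} and Example~\ref{ex:quartic}]
Every polarized minimal model of an $\cA$-cluster variety of full rank, or with generic principal coefficients, degenerates to a normal toric variety. There is a coefficient-free $\cA$-variety of dimension three with a Gorenstein Fano minimal model that has no such degeneration.
\end{theorem}

\subsection{The method}
We obtain finite generation from a theorem of Hacon and Xu \cite{HX}, and flatness from a criterion of Koll\'ar \cite{Kol}. This way of building degenerations with several parameters comes from K-stability, see for instance \cite{LXZ}. The closest work is that of Blum and Liu \cite{BL}, who use it to construct valuatively independent bases on all polarized log Calabi--Yau pairs. By itself the method only shows that the central fiber is semi-log canonical, and such a fiber may be reducible, non-normal or non-toric.

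The additional ingredient is Lemma~\ref{lem:key}. Intersection numbers on a normal surface are symmetric, whereas the exchange matrix is skew-symmetrizable. Together these facts force the divisors created by mutation to meet the central fiber only in its boundary. The interior of the central fiber therefore lies in one torus. For the union of the cluster charts of $\cA_{\mathrm{prin}}$ the corresponding statement is \cite[Corollary 5.3(1)]{GHKK}, which is equivalent to sign-coherence of $\mathbf c$-vectors. Here we need it at points which lie in no cluster chart.

\subsection{An example}
Consider type $A_2$, with $\epsilon_{21}=-\epsilon_{12}=1$, so that $\cX\cong\cA$. The del Pezzo surface $Y$ of degree five, with a pentagon of lines $D$, is a minimal model \cite[\S7.2]{BFMN}. A basis of $H^0(Y,D)$ is
\[
1,\quad X_1(1+X_2),\quad X_2,\quad \frac1{X_1},\quad
\frac{1+X_1}{X_1X_2},\quad\frac{1+X_1+X_1X_2}{X_2}.
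\]
So for $L=D$ the polytope $P_s$ contains the pentagon with vertices $(1,0)$, $(0,1)$, $(-1,0)$, $(-1,-1)$, $(0,-1)$. Both have area $5/2$, hence they are equal.

The toric surface of the $\mathbf g$-fan is smooth with $K^2=7$, so it is not a flat projective degeneration of $Y$. Thus the central fiber of \cite{BFMN} cannot be kept in a projective theorem, even in the first nontrivial case.

\subsection{Structure of the paper}
In \S\ref{sec:models} we describe section rings by valuations. In \S\ref{sec:alg} we prove a degeneration theorem for rings of this shape, and in \S\ref{sec:toric} we apply it to $\cX$-varieties. Strata are treated in \S\ref{sec:strata}. Fano models and $\cA$-varieties are the subject of \S\ref{sec:ex}.

\section{Minimal models and their section rings}\label{sec:models}

This section isolates the properties of cluster varieties that we use. Throughout,
\[
B=\C[t_1,\dots,t_r],\qquad \fm=(t_1,\dots,t_r),\qquad S=\Spec B,\qquad K=\C(t_1,\dots,t_r).
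\]
We allow $r=0$, in which case $K=\C$.

\subsection{Divisors over a torus}
Let $\Lambda\neq0$ be a lattice and $T=\Spec\C[\Lambda]$. Let $\Omega$ be the invariant volume form of $T$, and put $\omega=\Omega\wedge dt_1\wedge\dots\wedge dt_r$. We identify a prime divisor on a normal variety birational to $T\times S$ with its valuation on $K(\Lambda)$. It is \emph{horizontal} if the valuation is trivial on $K$, and \emph{vertical} otherwise. Along a horizontal divisor, $\omega$ has the same order as $\Omega$ has on the generic fiber.

Each $w\in\Lambda^*$ defines a valuation on $K[\Lambda]$ by
\[
\ord_w\Big(\sum c_mz^m\Big)=\min\{w(m):c_m\ne0\}.
\]
For $w$ primitive this is a horizontal divisor, which we call \emph{toric}.

Let $\overline T$ be a smooth projective toric variety with boundary $\partial$, and let $c\in\C^r$. On $\overline T\times S$ we have $\dv\omega=-\partial\times S$, and the divisor $\partial\times S+\sum_i\dv(t_i-c_i)$ has simple normal crossings (snc). Hence every divisor $G$ whose valuation is non-negative on $B$ satisfies
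\begin{equation}\label{eq:lc}
\ord_G\omega\ \ge\ -1+\sum_i\ord_G(t_i-c_i),
\qquad\text{and}\qquad
\ord_G\omega=-1\iff G\text{ is toric}.
\end{equation}

\begin{definition}\label{def:exchange}
A \emph{system of exchange divisors} is a finite set of horizontal divisors $E_j$, none of them a divisor of $T\times S$, together with $m_j\in\Lambda$, $p_j\in B\setminus\{0\}$ and $d_j\in\Z_{>0}$, such that
\begin{enumerate}
\item $\Omega$ has neither a zero nor a pole along $E_j$;
\item $1+p_jz^{m_j}$ vanishes along $E_j$;
\item the integers $a_{ij}=\ord_{E_j}(z^{m_i})$ satisfy $d_ia_{ij}=-d_ja_{ji}$.
\end{enumerate}
A subalgebra $R\subset K[\Lambda]$ is \emph{admissible} if, for such a system and some subset $\cW\subset\Lambda^*$,
\[
R=\{f\in K[\Lambda]:\ \ord_{E_j}f\ge0\text{ for all }j,\ \ \ord_wf\ge0\text{ for all }w\in\cW\}.
\]
We call the $p_j$ its \emph{coefficients}. We say that $R$ is \emph{big} if its fraction field is $K(\Lambda)$.
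\end{definition}

\begin{lemma}\label{lem:krull}
Let $R$ be admissible, big and finitely generated over $K$. Then $\cW$ can be taken finite. The rings $R$ and $R\cap B[\Lambda]$ are Krull domains, and each of their height one primes is given by a divisor of $T\times S$, by some $E_j$, or by some $w\in\cW$. In particular $\Omega$ vanishes along no prime divisor of $\Spec R$.
\end{lemma}

\begin{proof}
The exponents occurring in a finite set of generators span a rational polyhedral cone $\tau$. We have $R\subset K[\tau\cap\Lambda]$ and $\cW\subset\tau^\vee$. So we may replace $\cW$ by a finite set of generators of $\tau^\vee$.

Both rings are now intersections of discrete valuation rings of their fraction field, taken from the list in the statement. A nonzero function is a unit in all but finitely many of these. Thus they are Krull domains, and the localization at any height one prime belongs to the defining family \cite[Theorem 12.3]{Mat}.
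\end{proof}

\subsection{Reminders on $\cX$-varieties}
We follow the conventions of \cite{GHK,BFMN}. A seed $s$ is a basis $e_1,\dots,e_n$ of $N$. We have $T_s=\Spec\C[N]$ and $X_i=z^{e_i}$. The exchange matrix satisfies $d_i\epsilon_{ij}=-d_j\epsilon_{ji}$ with $d_i>0$. For a mutable index $k$, define $w_k\in N^*$ by $w_k(e_i)=\epsilon_{ik}$. The torus adjacent to $T_s$ in direction $k$ has characters
\begin{equation}\label{eq:mut}
z'^{\,m}=z^m(1+X_k)^{-w_k(m)},\qquad m\in N.
\end{equation}
Its seed is $e_k'=-e_k$ and $e_i'=e_i+[\epsilon_{ik}]_+e_k$ for $i\ne k$, where $[a]_+=\max(a,0)$. If $w_k=0$ the two tori coincide, and we treat $k$ as frozen.

Let $E_k$ be the divisor $\{1+X_k=0\}$ of the adjacent torus. By \eqref{eq:mut} we have $\ord_{E_k}X_i=\epsilon_{ik}$. So the $E_k$ form a system of exchange divisors with $m_k=e_k$ and $p_k=1$. Up to codimension two, $\cX$ is the union of $T_s$ and its adjacent tori \cite[Theorem 3.9]{GHK}. Hence its prime divisors are those of $T_s$ and the $E_k$.

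If $(Y,D)$ is a partial minimal model, then $\dv\Omega=-D$. By \eqref{eq:lc}, the components of $D$ are toric and $(Y,D)$ is log canonical.

The next statement is a variant of the blow-up description in \cite[\S3]{GHK}.

\begin{proposition}\label{prop:exist}
Any finite set of toric divisors occurs on some minimal model of $\cX$.
\end{proposition}

\begin{proof}
Choose a smooth projective toric variety $\overline T\supset T_s$ which contains the given divisors, whose fan has a ray through each $w_k$, and on which each $X_k$ is a morphism to $\PP^1$. Put $G_k=X_k^{-1}(-1)$. A translation carries the $G_k$ simultaneously to general fibers, so $\partial+\sum G_k$ is snc by Bertini's theorem.

Write $w_k=a\rho$ with $\rho$ primitive and $a>0$. By \eqref{eq:mut}, $E_k$ is the monomial valuation with weights $(a,1)$ along the intersection of the toric divisor of $\rho$ with $G_k$. It is therefore a ray in the cone complex of the snc pair. Successive star subdivisions at these rays give a normal projective variety over $\overline T$ whose exceptional divisors are exactly the $E_k$.
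\end{proof}

\subsection{Section rings}
Let $Y$ be a partial minimal model and let $L_1,\dots,L_b$ be Weil divisors on $Y$. Since $\C[N]$ is factorial, we may assume that they have no component in $T_s$. For a rational polyhedral cone $\tau\subset\R^b$, put $\Lambda=N\oplus\Z^b$ and
\begin{equation}\label{eq:R}
R=\bigoplus_{l\in\tau\cap\Z^b}H^0(Y,\,l_1L_1+\dots+l_bL_b)\,u^l\ \subset\ \C[\Lambda].
\end{equation}
We call the system of divisors \emph{big} if $R$ is big. This holds if $Y$ is projective, $L_1$ is ample and $\tau=\R^b_{\ge0}$.

\begin{lemma}\label{lem:adm}
The ring \eqref{eq:R} is admissible, with $m_k=e_k$ and $p_k=1$.
\end{lemma}

\begin{proof}
Let $G$ be one of the $E_k$ or a component of $D$. Let $h$ be a local equation of $G$, and let $\ell_a$ be the coefficient of $G$ in $L_a$. In the coordinates $u_ah^{-\ell_a}$, the divisor $\widetilde G=G\times(\C^*)^b$ has valuation
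\[
\sum_lf_lu^l\longmapsto\min_l\Big(\ord_Gf_l+\sum_al_a\ell_a\Big).
\]
The invariant form of $\Spec\C[\Lambda]$ equals $\Omega\wedge\bigwedge_ad\log(u_ah^{-\ell_a})$, so its order along $\widetilde G$ is $\ord_G\Omega$. Thus the $\widetilde E_k$ form a system of exchange divisors, and $\widetilde G$ is toric for $G\subset D$. The ring $R$ is cut out of $\C[\Lambda]$ by these valuations and by the toric valuations which express $l\in\tau$.
\end{proof}

\subsection{Principal coefficients}\label{sec:prin}
Let $R\subset\C[N\oplus\Z^b]$ be admissible with $m_k=e_k$ and $p_k=1$, and take $r=n$. For $f\in R$ put $f^\bt=f(t_1X_1,\dots,t_nX_n,u)$. The $K$-span $R_K$ of the $f^\bt$ is isomorphic to $R\otimes K$, and it is admissible with coefficients $p_k=t_k$. Define
\begin{equation}\label{eq:rees}
\cR_s=R_K\cap B[\Lambda]
=\bigoplus_{m\in N}\bt^{-m}\big\{f^\bt:\ f\in R\cap z^m\,\C[X_1,\dots,X_n][u^{\pm1}]\big\}.
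\end{equation}
This ring is graded by $\Lambda$, with $\deg z^\lambda=\lambda$ and $\deg t_i=-e_i$. After inverting the $t_i$ it becomes $R\otimes\C[\bt^{\pm1}]$.

By the separation formula of \cite[\S2.4]{BFMN}, the same substitution identifies $\sX_s$ and $\widehat\sX_s$ over $(\C^*)^n$ with the trivial families with fibers $\cX$ and $\widehat\cX$. No gluing binomial is divisible by a variable $t_i$. So the only further prime divisors of these two schemes are the $T_s\times\{t_i=0\}$. In particular, for $Y=\widehat\cX$ the ring $\cR_s$ is the section ring on $\widehat\sX_s$ of the closures of the divisors $L_a\times(\C^*)^n$.

\section{Degenerations of admissible algebras}\label{sec:alg}

In this section $r\ge1$. We first prove finite generation, then a local statement about exchange divisors, and finally we determine the central fiber.

\subsection{Reminders on log canonical pairs}
We use three known results. The first is \cite[Theorem 1.1]{HX}.

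\begin{theorem}[Hacon--Xu]\label{thm:HX}
Let $g:W\to Z$ be a projective morphism of normal varieties and $(W,\Delta)$ a dlt pair with $\Delta$ a $\Q$-divisor. Suppose that $(W,\Delta)$ has a good minimal model over an open set $Z^\circ\subset Z$, and that every stratum of $\lfloor\Delta\rfloor$ meets $g^{-1}(Z^\circ)$. Then $(W,\Delta)$ has a good minimal model over $Z$. In particular $\bigoplus_{l\ge0}g_*\cO_W(\lfloor l(K_W+\Delta)\rfloor)$ is a finitely generated $\cO_Z$-algebra.
\end{theorem}

Here good minimal models are meant in the sense of the minimal model program. One exists over $Z^\circ$ if $W$ is smooth, $g$ is birational, and over $Z^\circ$ the divisor $K_W+\Delta$ is $\Q$-linearly equivalent to an effective exceptional divisor. Indeed, the program with scaling then contracts that divisor \cite[Theorem 1.8]{Bir}.

The second result is \cite[Theorem 4.54 and its proof]{Kol}. It is local on $V$, and amounts to applying the one-parameter case \cite[Theorem 2.3]{Kol} $r$ times.

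\begin{theorem}[Koll\'ar]\label{thm:Kol}
Let $V\to S$ be a dominant morphism from a normal variety, let $\Delta$ be an effective divisor on $V$, and let $c\in\C^r$. Suppose that $(V,\Delta+\sum_i\dv(t_i-c_i))$ is log canonical. Then $V\to S$ is flat along the fiber $V_c$, and $(V_c,\Delta|_{V_c})$ is semi-log canonical. In particular $V_c$ is reduced and $S_2$, and $\Delta$ contains no component of $V_c$ and no singular point of codimension one of $V_c$.
\end{theorem}

The third is the theorem of Elkik \cite{Elk}: in a flat family of complex varieties, the points at which the fiber is normal with rational singularities form an open set. Normal toric varieties have rational singularities.

\subsection{Finite generation}

\begin{proposition}\label{prop:fg}
Let $R\subset K[\Lambda]$ be a normal finitely generated $K$-algebra with fraction field $K(\Lambda)$. Suppose that $\Omega$ vanishes along no prime divisor of $\Spec R$. Then $\cR=R\cap B[\Lambda]$ is a finitely generated $B$-algebra.
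\end{proposition}

\begin{proof}
Call a divisor \emph{basic} if it equals $T\times\Gamma$ for a prime divisor $\Gamma\subset S$. An element of $K[\Lambda]$ lies in $B[\Lambda]$ if and only if it is regular along all basic divisors.

Choose generators $f_1,\dots,f_a$ of $R$ lying in $B[\Lambda]$, and let $Z$ be the normalization of $\Spec B[f_1,\dots,f_a]$. The generic fiber of $Z\to S$ is $\Spec R$, and there is a birational morphism $T\times S\to Z$. So every basic divisor has a center on $Z$, and all but finitely many are divisors of $Z$. Likewise, all but finitely many vertical divisors of $Z$ are basic. We can therefore choose a projective resolution $g:W\to Z$ such that
\begin{itemize}
\item every basic divisor is a divisor of $W$;
\item the union of the exceptional locus, the support of $\dv\omega$ and the non-basic vertical divisors is snc.
\end{itemize}
Let $\Delta_1$ be the polar divisor of $\omega$ on $W$, which is reduced by \eqref{eq:lc}. Let $\Delta_2$ be the sum of the prime divisors which are exceptional or vertical, and which are neither basic nor contained in $\Delta_1$. Put
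\[
\Delta=\Delta_1+\tfrac12\Delta_2,\qquad F=\dv\omega+\Delta.
\]
Then $(W,\Delta)$ is dlt and $F$ represents $K_W+\Delta$. A prime divisor outside $\Delta$ is either basic, or a divisor of $\Spec R$ which is not a pole. In both cases $\omega$ has order zero along it. Hence $F$ is effective, with support $\Delta_2$.

We claim that $\cR=\cO(W\setminus\Delta_2)$. The open set $W\setminus\Delta_2$ meets every divisor of $\Spec R$ and every basic divisor, so its regular functions lie in $\cR$. Conversely, an element of $\cR$ is regular on the generic fiber of $W\to S$ and along all basic divisors, hence along every divisor of $W\setminus\Delta_2$. This proves the claim. It follows that $\cR$ is a quotient of $\bigoplus_lH^0(W,\lfloor lF\rfloor)$.

It remains to check the hypotheses of Theorem~\ref{thm:HX}. Let $Z^\circ$ be the preimage of a dense open subset of $S$ which avoids the images of the vertical components of $\Delta_2$. Over $Z^\circ$ the divisor $F$ is effective and exceptional, so there is a good minimal model over $Z^\circ$. By the snc condition, a stratum of $\Delta_1$ lies in no zero divisor of $\omega$. Thus the divisor obtained by blowing it up is a pole of $\omega$. By \eqref{eq:lc} this divisor is toric, and in particular horizontal. So every stratum of $\Delta_1$ dominates $S$ and meets $g^{-1}(Z^\circ)$.
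\end{proof}

\subsection{Exchange divisors and vanishing coefficients}
The following lemma is the only place in the argument where skew-symmetrizability enters.

\begin{lemma}\label{lem:key}
Let $V$ be a normal affine complex variety of dimension at least two, and let $E_1,\dots,E_a$ be distinct prime divisors through a closed point $y$. Let $x_i$ be nonzero rational functions and $p_i$ regular functions such that
\[
\dv(x_i)=\sum_ja_{ij}E_j,\qquad \ord_{E_i}(1+p_ix_i)>0,
\]
where $d_ia_{ij}=-d_ja_{ji}$ for some positive $d_i$. Then $p_i(y)\ne0$ for every $i$.
\end{lemma}

\begin{proof}
Since $a_{ii}=0$, the function $x_i$ restricts to a nonzero rational function on $E_i$, and there $p_i=-x_i^{-1}$.

Suppose first that $V$ is a surface. For Weil divisors without common components, Mumford's local intersection number $(C\cdot C')_y\in\Q$ is symmetric and bilinear \cite[II(b)]{Mum}. For a reduced curve $C$, the number $(C\cdot\dv f)_y$ is the order $\ord_y(f|_C)$, summed over the branches of $C$ at $y$. Therefore
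\begin{equation}\label{eq:key}
\sum_id_i\ord_y(p_i|_{E_i})
=-\sum_id_i\,(E_i\cdot\dv x_i)_y
=-\sum_{i\ne j}d_ia_{ij}\,(E_i\cdot E_j)_y=0.
\end{equation}
Each term on the left is non-negative because $p_i$ is regular. So each term is zero, which means that $p_i(y)\neq0$. This computation only requires the $E_i$ to be reduced curves without common components.

In general, let $V'$ be the union of the singular loci of $V$ and of $\bigcup E_i$. It has codimension at least two. Cut $V$ by $\dim V-2$ general hyperplanes through $y$. The hyperplanes through $y$ have no other base point. By Bertini's theorem we obtain a surface $\Sigma$ which meets $V'$ in a finite set, and which is smooth and transverse to the $E_i$ outside $V'\cup\{y\}$. By the principal ideal theorem, each $E_i\cap\Sigma$ is of pure dimension one, and it contains $y$.

The normalization $\widetilde\Sigma\to\Sigma_{\mathrm{red}}$ is an isomorphism outside a finite set. Hence the strict transforms $C_i$ of the curves $E_i\cap\Sigma$ have no common components, $\dv(x_i)=\sum_ja_{ij}C_j$ on $\widetilde\Sigma$, and $p_ix_i=-1$ on $C_i$. Given $i$, choose a point of $C_i$ over $y$, and apply \eqref{eq:key} to the curves $C_j$ which pass through it.
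\end{proof}

\subsection{The central fiber}

\begin{theorem}\label{thm:alg}
Let $R\subset K[\Lambda]$ be admissible, big and finitely generated, and suppose that all its coefficients $p_j$ lie in $\fm$. Put $\cR=R\cap B[\Lambda]$ and $\cC=\Spec\cR$.
\begin{enumerate}
\item The $B$-algebra $\cR$ is finitely generated, normal and flat. On $\cC$ we have $\dv\omega=-\cD$ for a reduced divisor $\cD$.
\item Evaluation at $\bt=0$ is an isomorphism $\cR/\fm\cR\to\C[\sigma\cap\Lambda]$, where $\sigma\subset\Lambda_\R$ is a full-dimensional rational polyhedral cone.
\item The restriction of $\cD$ to the central fiber $C_0$ is its reduced toric boundary.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:krull} and Proposition~\ref{prop:fg}, $\cC$ is a normal variety, and each of its prime divisors is a divisor of $T\times S$, an exchange divisor or a toric divisor. Thus $\dv\omega=-\cD$, where $\cD$ is the sum of the toric ones. By \eqref{eq:lc}, the pair $(\cC,\cD+\sum_i\dv(t_i-c_i))$ is log canonical for every $c\in\C^r$. So Theorem~\ref{thm:Kol} applies at every point of $S$. This proves (1).

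Let $E\subset\cC$ be the union of the exchange divisors which occur on $\cC$. The divisor of any character is supported on $\cD\cup E$. We claim that
\begin{equation}\label{eq:avoid}
E\cap C_0\subset\cD.
\end{equation}
Otherwise take a closed point $y\in E\cap C_0$ outside $\cD$. Choose an affine neighborhood of $y$ which avoids $\cD$ and all the $E_j$ not passing through $y$. There Lemma~\ref{lem:key} applies with $x_i=z^{m_i}$. It gives $p_i(0)\ne0$ for some $i$, a contradiction.

On $\cU=\cC\setminus(\cD\cup E)$ all characters are units, so they define a morphism $\alpha:\cU\to T\times S$. The inclusion $\cR\subset B[\Lambda]$ defines $\beta:T\times S\to\cC$. Both induce the identity on function fields. Hence they are inverse isomorphisms over $S$ between $\cU$ and $\beta^{-1}(\cU)$.

The fiber $C_0$ is nonempty, since it contains $\beta(T\times\{0\})$. By Theorem~\ref{thm:Kol} it is reduced and $S_2$, and $C_0\setminus\cD$ is dense in it. By \eqref{eq:avoid} this dense set is contained in $\cU$, so it is an open subset of $T$. Therefore $C_0$ is integral, and evaluation at $0$ embeds $\cO(C_0)$ in $\C[\Lambda]$ with fraction field $\C(\Lambda)$. Moreover, $C_0$ is smooth outside $\cD$, and it is smooth at its codimension one points in $\cD$ by Theorem~\ref{thm:Kol}. By Serre's criterion it is normal.

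It follows that $\cC\to S$ is smooth at every codimension one point of $C_0$. There the relative form $\Omega$ has divisor $-\cD$, and restricting it gives
\[
\cD|_{C_0}=-\dv_{C_0}\Omega .
\]
By \eqref{eq:lc} with $r=0$, this divisor is reduced and its components are toric divisors, say those of $\rho_1,\dots,\rho_a\in\Lambda^*$. Every Laurent polynomial is regular on $C_0\setminus\cD\subset T$. By normality,
\[
\cO(C_0)=\{f\in\C[\Lambda]:\ \ord_{\rho_i}f\ge0\text{ for all }i\}=\C[\sigma\cap\Lambda],
\]
where $\sigma=\{\rho_1\ge0,\dots,\rho_a\ge0\}$. This cone is full-dimensional because the fraction field is $\C(\Lambda)$. This proves (2) and (3).
\end{proof}

\section{Toric degenerations of minimal models of $\cX$}\label{sec:toric}

We return to principal coefficients, so $r=n$ and $p_k=t_k$.

\subsection{Partial minimal models}

\begin{theorem}\label{thm:rings}
Let $R$ be the ring \eqref{eq:R} of a big system of Weil divisors on a partial minimal model of $\cX$, and let $s$ be a seed. Then $\cR_s$ is finitely generated if and only if $R$ is. In that case $\cR_s$ is flat over $\C[t_1,\dots,t_n]$, its fibers over $(\C^*)^n$ are isomorphic to $R$, and its central fiber is $\C[\sigma_s\cap\Lambda]$ for a full-dimensional rational polyhedral cone $\sigma_s$.
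\end{theorem}

\begin{proof}
By \S\ref{sec:prin}, the fibers of $\cR_s$ over $(\C^*)^n$ are isomorphic to $R$. So if $\cR_s$ is finitely generated, then so is $R$. Conversely, if $R$ is finitely generated, then $R_K$ satisfies the hypotheses of Theorem~\ref{thm:alg}, by Lemma~\ref{lem:adm} and \S\ref{sec:prin}.
\end{proof}

\begin{remark}\label{rem:semi}
Let $Y$ be a minimal model, let $L_1$ be an ample Cartier divisor and let $L_2,\dots,L_b$ be semiample Cartier divisors. For $\tau=\R^b_{\ge0}$ the ring \eqref{eq:R} is big and finitely generated. So finitely many semiample divisors, big or not, can be degenerated simultaneously.
\end{remark}

\subsection{The projective family}\label{sec:proj}
Let $(Y,D,L)$ be a polarized minimal model. Take $\Lambda=N\oplus\Z$ and $R=\bigoplus_{l\ge0}H^0(Y,lL)u^l$, and write $\cR=\cR_s$ and $\sigma=\sigma_s$. Using the grading by $l$, we define
\[
\sY_s=\Proj\cR,
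\]
polarized by the $\Q$-line bundle $\cO(1)$. Over $(\C^*)^n$ this is $Y\times(\C^*)^n$. Let $\sD_s$ be the closure of $D\times(\C^*)^n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ring $R$ is big and finitely generated, so Theorem~\ref{thm:rings} applies. The part of $\cR$ with $l=0$ is $K\cap B[\Lambda]=B$. Hence $\sY_s$ is normal, and it is flat and projective over $\A^n$. The cone $\sigma$ lies in $\{l\ge0\}$ and meets $\{l=0\}$ only at the origin. So it is the cone over a full-dimensional rational polytope $P_s$, and the central fiber is $\Proj\C[\sigma\cap\Lambda]=\TV(P_s)$.

By Lemma~\ref{lem:krull}, the only height one prime of $\cR$ containing $t_i$ is that of $T\times\{t_i=0\}$. Thus the prime divisors of $\sY_s$ are those of $Y\times(\C^*)^n$ and the $T_s\times\{t_i=0\}$. Comparing with \S\ref{sec:prin} gives (1).

The same list shows that $\dv\omega=-\sD_s$ on $\sY_s$, where now $\omega$ is the form on $T_s\times S$. By \eqref{eq:lc} and Theorem~\ref{thm:Kol}, every fiber $(Y_\bt,D_\bt)$ is semi-log canonical, and $K_{Y_\bt}+D_\bt\sim0$ by adjunction. As in the proof of Theorem~\ref{thm:alg}, $D_0=-\dv\Omega$ is the toric boundary. This gives (2).

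The grading by $N$ defines an action of $T_s$ on $\sY_s$ which rescales the coordinates $t_i$ independently. By properness, every orbit closure meets the central fiber. The points at which the fiber is normal with rational singularities form an invariant set which contains the central fiber, and which is open by Elkik's theorem. So this set is all of $\sY_s$. This gives (3).

The degree $l$ part of $\cR$ is a finitely generated flat graded $B$-module. It is therefore free, and homogeneous lifts of a basis modulo $\fm$ form a basis. By \eqref{eq:rees}, a homogeneous lift of $z^mu^l$, for $m\in lP_s\cap N$, has the form
\[
z^mu^l\,F_{m,l}(t_1X_1,\dots,t_nX_n),\qquad F_{m,l}(0)=1.
\]
Setting all $t_i=1$ gives (4).
\end{proof}

\begin{corollary}\label{cor:NO}
Choose a total order on the group $N$ with all $e_i>0$, and let $\nu(f)$ be the least exponent of a Laurent polynomial $f$. Then
\[
\nu\big(H^0(Y,lL)\setminus\{0\}\big)=lP_s\cap N\qquad\text{for all }l\ge0.
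\]
So $P_s$ is the Newton--Okounkov body of $L$ for every such order.
\end{corollary}

\begin{proof}
The basis elements $z^mF_{m,l}$ have the distinct values $m$.
\end{proof}

\subsection{Changing the seed}
Let $s'$ be the mutation of $s$ in direction $k$, and let $\ell_k$ be the coefficient of $E_k$ in $L$. At $s'$ we use the representative $L-\ell_k\dv(1+X_k)$, and we identify the character lattice of $T_{s'}$ with $N$ by \eqref{eq:mut}. Under the hypotheses of \cite{BCMN}, a result of the following form is proved there.

\begin{theorem}\label{thm:mutation}
The polytope $P_{s'}$ is the image of $P_s$ under
\[
m\longmapsto m+[w_k(m)+\ell_k]_+\,e_k .
\]
\end{theorem}

\begin{proof}
Put $w=(w_k,\ell_k)\in\Lambda^*$. The torus $T'=T_{s'}\times\C^*$ has characters $z'^{\,\lambda}=z^\lambda(1+X_k)^{-w(\lambda)}$, and the elements of $R$ are regular on both $T$ and $T'$. For $\lambda\in\sigma\cap\Lambda$ let $f_\lambda=z^\lambda F_\lambda$ be the basis element of Theorem~\ref{thm:main}(4). Let $h_\lambda(X_k)$ be obtained from $F_\lambda$ by setting $X_i=0$ for $i\ne k$.

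We study the fiber $C_c$ of $\cC=\Spec\cR$ over the $k$-th unit vector $c$. For $A\gg0$, the grading by $Al-\sum m_i$ is positive on a set of homogeneous generators of $\cR$. So every orbit closure in $\cC$ meets $C_0$. As above, it follows that all fibers of $\cC$ are normal. They are connected, being cones, hence integral. The invariant open set $\cU$ from the proof of Theorem~\ref{thm:alg} meets $C_0$, so it meets $C_c$. Thus $\cO(C_c)$ is a subring of $\C[\Lambda]$ with fraction field $\C(\Lambda)$. It is spanned by the $z^\lambda h_\lambda$.

We claim that each prime divisor $G$ of $C_c$ is toric or has a center on $T$ or on $T'$. The morphism $\cC\to S$ is smooth at the generic point of $G$. If $G\subset\cD$, then $G$ is a pole of $\Omega$, so it is toric. Otherwise $\ord_G\Omega=0$, and by Lemma~\ref{lem:key} the divisor $G$ lies in no $E_j$ with $j\ne k$. If $G\not\subset E_k$, then the characters of $T$ are units along $G$.

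Suppose that $G\subset E_k$. The divisor $\partial+\{X_k=-1\}$ is snc on a suitable $\overline T$, so
\[
\ord_G(1+X_k)\le1+\ord_G\Omega=1.
\]
At the generic point of $G$ the function $1+t_kX_k$ is regular and vanishes on $E_k$. By the inequality, it is a local equation of $E_k$. Hence the characters of $T'$ are units along $G$. This proves the claim.

Fix $\lambda\in\sigma\cap\Lambda$. The change of variables from $T$ to $T'$ preserves exponents modulo $e_k$, and $f_\lambda$ is regular on $T'$. So $h_\lambda$ is divisible by $(1+X_k)^{[-w(\lambda)]_+}$. The function
\[
g=z^\lambda(1+X_k)^{[-w(\lambda)]_+}=z'^{\,\lambda}(1+X_k)^{[w(\lambda)]_+}
\]
is regular on $T$ and on $T'$, and its exponents on $T$ lie in the convex hull of those of $z^\lambda h_\lambda$. By the claim, $g\in\cO(C_c)$. So $g$ is a linear combination of the $z^\mu h_\mu$ with $\mu\in\lambda+\Z e_k$.

Let $f\in R$ be the same combination of the $f_\mu$. Modulo $e_k$, every exponent of $f-g$ exceeds $\lambda$ by a nonzero non-negative combination of the $e_i\equiv e_i'$ with $i\ne k$. Order $N$ lexicographically in the basis $s'$, with $e_k'=-e_k$ last. Then the least exponent of $f$ on $T'$ is $\lambda+[w(\lambda)]_+e_k$. By Corollary~\ref{cor:NO}, this point lies in $\sigma_{s'}$.

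The map $\lambda\mapsto\lambda+[w(\lambda)]_+e_k$ is injective because $w(e_k)=0$, and both cones have $h^0(Y,lL)$ lattice points at height $l$. So it is a bijection between their lattice points, and the theorem follows.
\end{proof}

\section{Degenerations of the strata}\label{sec:strata}

A \emph{stratum} of $(Y,D)$ is the center on $Y$ of a toric divisor. By \eqref{eq:lc}, the strata are the log canonical centers. If $(Y,D)$ is snc, they are the components of the intersections of boundary divisors. We keep the notation of \S\ref{sec:proj}.

\begin{theorem}\label{thm:strata}
Let $Z$ be a stratum and let $\sZ\subset\sY_s$ be the closure of $Z\times(\C^*)^n$. Then $\sZ$ is flat over $\A^n$. Its central fiber is a reduced union of torus orbit closures of $\TV(P_s)$, each of dimension $\dim Z$.
\end{theorem}

\begin{proof}
Let $Z$ be the center of the toric divisor of $\rho\in N^*$, and let $\ell\in\Q$ be the coefficient of this divisor in the pullback of $L$. Let $w\in\Lambda^*$ be the primitive positive multiple of $(\rho,\ell)$. Then $\ord_w\ge0$ on $R$, and $\{\ord_w>0\}$ is the homogeneous prime ideal of $Z$. Consider
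\[
R'=\bigoplus_{a\in\Z}\{f\in R:\ord_wf\ge a\}\,q^{-a}\ \subset\ \C[\Lambda\oplus\Z].
\]
This ring is cut out of $R[q^{\pm1}]$ by the toric valuation of $(w,1)$. So it is admissible and big. It is also the intersection of $R\otimes\C(q)$ with the ring of Laurent polynomials over $\C[q]$ in the characters $z^\lambda q^{-w(\lambda)}$. By Lemma~\ref{lem:krull} and Proposition~\ref{prop:fg} with base $\C[q]$, it is finitely generated.

We can therefore apply \S\ref{sec:prin} and Theorem~\ref{thm:alg} to $R'$. Its extension with principal coefficients is
\[
\cR'=\bigoplus_{a\in\Z}\cI_a\,q^{-a},\qquad \cI_a=\{f\in\cR:\ord_wf\ge a\}.
\]
Here $\cI_0=\cR$. The ideal $\cI_1$ is prime and contains no $t_i$, so it is the ideal of $\sZ$. By Theorem~\ref{thm:alg}(2), evaluation at $0$ maps $\cI_1/\fm\cI_1$ isomorphically onto a monomial ideal $J$ of $\cR/\fm\cR=\C[\sigma\cap\Lambda]$. Since $\cR$ is flat, this gives $\Tor_1^B(\cR/\cI_1,B/\fm)=0$. Each degree $l$ part of $\cR/\cI_1$ is a finitely generated graded $B$-module, so it is free. Thus $\sZ$ is flat, and its central fiber is defined by $J$.

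Among the valuations defining $\cR'$, only that of $(w,1)$ is nonzero on $q$, and it takes the value $1$. Hence $\dv q$ is bounded above by the polar divisor of $\omega$ on $\Spec\cR'$. By Theorem~\ref{thm:alg}(3), $q$ vanishes to order at most one along each divisor of the normal variety $\Spec(\cR'/\fm\cR')$. So $\cR'/(\fm,q)$ is reduced. Its part of degree zero in $q$ is $\C[\sigma\cap\Lambda]/J$. Therefore $J$ is a radical monomial ideal, and it defines a reduced union of orbit closures. These have dimension $\dim Z$, since $\sZ$ is irreducible and flat.
\end{proof}

\begin{remark}
Reducible limits cannot be avoided. For $n=2$, with one mutable index and $\epsilon_{21}=1$, the variety $\cX$ agrees in codimension one with $\{xx'\ne1\}\subset\A^2$. So $\PP^2$ with a conic and a line is a minimal model. Its boundary has two components, while every polygon has at least three edges.
\end{remark}

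\section{Applications and examples}\label{sec:ex}

\subsection{Fano minimal models}
The anticanonical polarization is the one relevant to the link with Batyrev duality proposed in \cite[\S7.2]{BFMN}.

\begin{corollary}
Let $(Y,D)$ be a minimal model of $\cX$ such that $-K_Y$ is $\Q$-Cartier and ample, and take $L=D$. For every seed $s$, the family $\sY_s$ is a $\Q$-Gorenstein degeneration of $Y$ to a toric Fano variety. The polar dual of $P_s$ is a lattice polytope with primitive vertices.
\end{corollary}

\begin{proof}
For sufficiently divisible $l$, the element $u^l$ is a section of the relatively ample line bundle $\cO(l)$. Over $(\C^*)^n$ its divisor is $lD\times(\C^*)^n$, and it does not vanish along any divisor $\{t_i=0\}$. So its divisor is $l\sD_s$. Thus $-K_{\sY_s}\sim\sD_s$ is $\Q$-Cartier and relatively ample. On the central fiber, $u^l$ has divisor $lD_0$. This says that $P_s$ is defined by the inequalities $\rho(m)\ge-1$, where $\rho$ runs through its primitive facet normals.
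\end{proof}

\subsection{$\cA$-cluster varieties}
The initial torus of an $\cA$-variety has character lattice $M^\circ$. Put $v_k=\{e_k,\cdot\}\in M^\circ$. The adjacent torus in direction $k$ has characters
\[
z^m(1+p_kz^{v_k})^{-\langle d_ke_k,m\rangle}.
\]
Here $p_k=1$ for $\cA$, and $p_k=t_k$ for the generic fiber $\cA_K$ of $\cA_{\mathrm{prin}}\to\A^n$. We say that $\cA$ has \emph{full rank} if the $v_k$, for $k$ mutable, are linearly independent.

The variety $\cA_K$ agrees up to codimension two with the union of the initial torus and its adjacent tori. The same holds for $\cA$ if the exchange binomials of every seed are pairwise coprime, and in particular in full rank \cite[Theorem 3.9]{GHK}.

\begin{theorem}\label{thm:A}
Fix any seed.
\begin{enumerate}
\item Every polarized minimal model of $\cA_K$ is the generic fiber of a flat projective polarized family over $\A^n$ whose central fiber is a normal toric variety.
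\item If $\cA$ has full rank, then every polarized minimal model of $\cA$ is the fiber over each $t\ne0$ of a flat projective polarized family over $\A^1$ whose central fiber is a normal toric variety.
\end{enumerate}
\end{theorem}

\begin{proof}
Take as exchange divisors the components of $\{1+p_kz^{v_k}=0\}$ in the adjacent tori, each with the data $(v_k,p_k,d_k)$. Along such a component the order of $z^{v_i}$ is $\langle d_ke_k,v_i\rangle=\epsilon_{ik}$. So Definition~\ref{def:exchange} is satisfied. The proof of Lemma~\ref{lem:adm}, over $K$ or over $\C$, shows that the section ring is admissible. It is big and finitely generated.

In case (1), apply Theorem~\ref{thm:alg} and take $\Proj$ as in \S\ref{sec:proj}. In case (2), choose a cocharacter $\gamma$ with $\gamma(v_k)>0$ for all mutable $k$. Extend scalars to $\C(t)$ and substitute $z^m\mapsto t^{\gamma(m)}z^m$. The coefficients become $t^{\gamma(v_k)}$, so Theorem~\ref{thm:alg} applies with $r=1$. As in \S\ref{sec:prin}, the family is trivial over $t\neq0$.
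\end{proof}

The rank hypothesis in (2) cannot be omitted.

\begin{example}\label{ex:quartic}
Take the cyclic quiver on three vertices with four arrows on each side. For a cyclic quiver with multiplicities $(a,b,c)$, a mutation replaces $c$ by $ab-c$ and preserves $a^2+b^2+c^2-abc$. Here this number is $-16$, which forces $ab-c>0$. So every quiver in the mutation class is cyclic with positive multiplicities. Its three exchange binomials involve different pairs of variables, hence they are coprime.

Consider
\[
Y=\{x_1x_2x_3x_4=x_1^4+x_2^4+x_3^4\}\subset\PP^4_{[x_0:\dots:x_4]}.
\]
It is singular only along the line $x_1=x_2=x_3=0$. So it is a normal Gorenstein variety with $-K_Y=\cO(1)$. In the chart $x_0=1$, the set $x_1x_2x_3\ne0$ is the initial torus. The function $x_1'=x_2x_3x_4-x_1^3$ satisfies $x_1x_1'=x_2^4+x_3^4$. The set $x_1'x_2x_3\ne0$ is the adjacent torus, and it meets all four components of $\{x_1=0\}$. The same holds for the other two indices. Thus the chart has the same prime divisors as $\cA$, and the remaining divisor $\{x_0=0\}$ is a pole of $\Omega$. So $Y$ is a minimal model of $\cA$.

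At the origin of the chart, $\Omega$ generates the canonical sheaf. It has a pole along the toric divisor of $(1,1,1)$, which is centered at that point. Hence the singularity is not rational. By Elkik's theorem, $Y$ is not the general fiber of any flat projective family, over an irreducible base, that has a normal toric fiber.
\end{example}

Theorem~\ref{thm:main} has no hypothesis to remove, but two related cases remain open here. Theorem~\ref{thm:intro-rings} assumes bigness, which we can avoid only in situations such as Remark~\ref{rem:semi}. On the $\cA$-side, we do not know whether Example~\ref{ex:quartic} shows the only obstruction.

\begin{question}
Does Theorem~\ref{thm:intro-rings} hold without bigness? Does every polarized minimal model of an $\cA$-variety which has rational singularities deform to a normal toric variety?
\end{question}

\end{document}
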